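\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On a sum rule for elementary excitations in fractal media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which amplification factors $N(\omega)$ of thermal fluctuations
are possible in a harmonic medium of non-integer fractal dimension $1<D<3$.
Every such medium obeys the sum rule
$\int_0^1[\omega^{D-3}/N(\omega)]^{2/\delta}\,d\omega/\omega\le C$, where
$\delta$ is the fractional part of $D$ and $C$ does not depend on the size of
the sample. Conversely, under a mild regularity condition, every function for
which the integral converges is realized, up to constant factors, by a
connected network with short-range forces. Thus the law $N\sim\omega^{D-3}$
proposed by Kirillov is a boundary which can be approached but not reached.
The law $\omega^{D-3}\ln^{\sigma}(1/\omega)$ is possible if and only if
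$\sigma>\delta/2$, and the $1/f$ law is possible if and only if $D>2$.
\end{abstract}

\maketitle

In gels, aggregates and percolation clusters the number of particles within a
distance $r$ of a given one grows as $r^{D}$ with a non-integer $D<3$. It is
natural to ask what this law alone implies for the thermodynamics of the
medium. Kirillov \cite{Kir} proposed that the excitations of such a medium are
those of $N(k)\sim k^{D-3}$ identical fields, and interpreted $N(k)$ as the
order of a parastatistics. With the acoustic dispersion $\omega=uk$, the
number of modes below the frequency $\omega$ is then proportional to
$\omega^{D}$, and thermal fluctuations exceed those of an ordinary solid by
the factor
\begin{equation}
N(\omega)\sim\omega^{D-3}.  \label{law}
\end{equation}
He suggested this as a source of $1/f$ noise. Here we start from the particles
and the forces between them, and find a necessary and sufficient condition for
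a function to be the amplification factor of a $D$-dimensional medium. It
shows that (\ref{law}) is never attained for non-integer $D$, and it tells
exactly how closely (\ref{law}) can be approached.

The number of modes is usually written as $\omega^{d_s}$, where $d_s$ is the
spectral dimension \cite{AO,RT}, so that (\ref{law}) corresponds to $d_s=D$.
The inequality $d_s\le D$ is standard (for general random networks see
Ref.~\cite{Lee}). On abstract graphs, which need not fit into Euclidean space,
equality occurs for every $D\ge1$. Barlow \cite{Bar} showed this by adapting a
construction of Laakso \cite{Laa}, and Murugan \cite{Mur} has found all volume
and diffusion profiles compatible with sub-Gaussian heat kernel estimates. In
Euclidean space there is an obstruction. The work of Cheeger \cite{Che},
completed in Ref.~\cite{DMR}, implies that if every ball of a closed set has a
mass of order $r^{D}$ and satisfies the Poincar\'e inequality, then $D$ is an
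integer (see also Ref.~\cite{Azz}). The strict inequality $d_s<D$ has been
proved for all generalized Sierpi\'nski carpets \cite{Kaj} and, under
two-sided heat kernel estimates, has been related to the conformal dimension
\cite{Chen}. These obstructions require exact self-similarity or a uniform
control of every ball. We use only the mean mass law, and obtain a
quantitative restriction together with its converse. To our knowledge neither
has appeared before.

Consider $n$ particles of unit mass at points $x$ of three-dimensional space.
Let $n_x(r)$ be the number of particles at distance at most $r$ from $x$, and
let $\langle\cdot\rangle$ denote the average over particles. We assume that
\begin{equation}
\langle n_x(r)\rangle\le Ar^{D},\qquad r\ge1,  \label{mass}
\end{equation}
where $D=m+\delta$ with $m=1$ or $2$ and $0<\delta<1$. We put $q=m+1$. The
dynamical matrix $L$ is defined on displacements $f_x$ by
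\[
(f,Lf)=U(f)=\frac12\sum_{x,y}\kappa_{xy}(f_x-f_y)^2 ,
\]
where the spring constants $\kappa_{xy}=\kappa_{yx}\ge0$ are subject only to
\begin{equation}
\Big\langle\sum_y\kappa_{xy}|x-y|^2\Big\rangle\le1.  \label{force}
\end{equation}
For forces of finite range and bounded strength per particle this is a choice
of the unit of time. Vector displacements are treated at the end.

Let $\omega_s^2$ and $e_s(x)$ be the eigenvalues and real orthonormal
eigenvectors of $L$, and let $I(\omega)$ be the fraction of modes with
$\omega_s\le\omega$. We define
\begin{equation}
\Theta(\omega)=\frac1n\sum_s e^{-\omega_s^2/\omega^2},\qquad
N(\omega)=\frac{\Theta(\omega)}{\omega^{3}}.  \label{N}
\end{equation}
At temperature $T$ a mode has the mean square velocity
$(\omega_s/2)\coth(\omega_s/2T)$, which is at least $T$ and equals $T$ in the
classical limit. Hence $T\Theta(\omega)$ is the classical velocity noise of a
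particle, seen through a Gaussian filter of width $\omega$ and averaged over
the sample. In a three-dimensional crystal it is proportional to
$T\omega^3$, so $N(\omega)$ is the amplification factor. It also plays the
algebraic role which it has in Ref.~\cite{Kir}. If $c_s$ are the Bose
operators of the modes, the local operators
$a_x=\omega^{-3/2}\sum_s e^{-\omega_s^2/2\omega^2}e_s(x)c_s$ satisfy
$\langle[a_x,a_x^{+}]\rangle=N(\omega)$. No change of exchange statistics is
assumed.

Below, $C$ and $c$ are positive constants which may change from line to line,
and $\asymp$ means equality up to such factors. Our first result is that
\emph{every sample obeying (\ref{mass}) and (\ref{force}) satisfies the sum
rule}
\begin{equation}
\int_0^1\left[\frac{\omega^{D-3}}{N(\omega)}\right]^{2/\delta}
\frac{d\omega}{\omega}\le C,  \label{sum}
\end{equation}
\emph{where $C$ depends only on $A$ and $D$.} The second is the converse. Let
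$F$ be a positive nondecreasing function on $(0,1]$ such that
$F(2\omega)\le CF(\omega)$ and
\begin{equation}
\int_0^1\left[\frac{\omega^{D}}{F(\omega)}\right]^{2/\delta}
\frac{d\omega}{\omega}<\infty .  \label{test}
\end{equation}
\emph{Then there are connected samples of arbitrarily large size $R$, with
springs of length at most one obeying (\ref{force}), such that}
\begin{equation}
\langle n_x(r)\rangle\asymp r^{D},\qquad
\omega^3N(\omega)\asymp I(\omega)\asymp F(\omega)  \label{conv}
\end{equation}
\emph{for $1\le r\le R$ and $1/R\le\omega\le1$, with constants independent of
$R$.} Letting $R\to\infty$ in (\ref{sum}), we see that (\ref{test}) is also
necessary for (\ref{conv}).

We begin with the sum rule. In this part all constants depend only on $A$ and
$D$. For $t\ge1$ the Green function
\begin{equation}
G_t=(1+tL)^{-1}=\int_0^\infty e^{-s}e^{-stL}\,ds  \label{G}
\end{equation}
is a symmetric matrix with nonnegative entries and unit row sums. We regard it
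as a random step: the particle $x$ is chosen uniformly, and then $y$ is chosen
with probability $G_t(x,y)$. The point $y$ is again uniform. We write
$\mathsf P$ and $\mathsf E$ for probability and expectation, with the
subscript $x$ when $x$ is held fixed. The drift of the step is
$b_t(x)=\mathsf E_x(y-x)$. The plan is to show that a step with little drift
can reach only few particles, and that the total drift over all scales is
bounded.

The second fact follows from the spectral calculation of Kipnis and Varadhan
\cite{KV}. Put $\chi_s=n^{-1}|\sum_x e_s(x)\,x|^2$. Condition (\ref{force})
reads $\sum_s\chi_s\omega_s^2\le1/2$, and therefore
\begin{align*}
\mathsf E|y-x|^2&=2\sum_s\chi_s\frac{t\omega_s^2}{1+t\omega_s^2}\le t,\\
\langle|b_t|^2\rangle&=\sum_s\chi_s
\Big(\frac{t\omega_s^2}{1+t\omega_s^2}\Big)^2\le t .
\end{align*}
The integral of the last sum with the weight $dt/t^2$ over $(0,\infty)$ equals
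$\sum_s\chi_s\omega_s^2$. Thus the numbers
$\beta_t=(1+\langle|b_t|^2\rangle)^{1/2}$ and
$\varepsilon_t=\beta_t/\sqrt t$ satisfy
\begin{equation}
\varepsilon_t^2\le2,\qquad
\int_1^\infty\varepsilon_t^2\,\frac{dt}{t}\le\frac32 .  \label{drift}
\end{equation}

The shape of the step from $x$ is described by the seminorm
$\|\xi\|_{x,t}=\sum_yG_t(x,y)|\xi\cdot(y-x)|$. By John's ellipsoid theorem
\cite{John}, there is a symmetric positive semidefinite matrix $M_t(x)$ such
that, for all vectors $\xi$,
\begin{equation}
|M_t(x)\xi|\le\|\xi\|_{x,t}\le\sqrt3\,|M_t(x)\xi| .  \label{John}
\end{equation}
Let $a_1\ge a_2\ge a_3$ be its eigenvalues, and let $v_t(x)=a_1\cdots a_q$.
This is the $q$-dimensional volume of the step.

For nonnegative random quantities we write $V\prec W$ if
$\mathsf P(V>\lambda W)\le C\lambda^{-c}$ for all $\lambda\ge1$. Any fixed
number of such relations may be chained, added or multiplied. Markov's
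inequality gives $V\prec\mathsf EV$. In particular $a_1\prec\sqrt t$.

The mass law enters only through the following estimate. For any fixed $r$
with $1\le r\le3\sqrt t$,
\begin{equation}
\frac{1}{G_t(x,y)}\prec r^{\delta-1}\big(v_t(x)+rt^{m/2}\big).
\label{count}
\end{equation}
To prove it, put $\Lambda(y)=\sup_{\rho\ge r}n_y(\rho)/\rho^{q}$. Since
$D-q=\delta-1<0$, summation of (\ref{mass}) over the radii $2^jr$ gives
$\langle\Lambda\rangle\le Cr^{\delta-1}$. Given $x$, take $\rho=a_q+r$ and
consider the box centred at $x$ with half-sides $\lambda(a_i+\rho)$ along the
axes of $M_t(x)$. It can be covered by at most
\[
C\lambda^3\prod_{i\le3}(1+a_i/\rho)\le
C\lambda^3\rho^{-q}\prod_{i\le q}(a_i+r)
\]
cubes of diameter $\rho$. Let $S_x$ be the set of particles in the box for
which $\Lambda\le\lambda r^{\delta-1}$. Each cube contains at most
$\lambda r^{\delta-1}\rho^q$ of them, so that
$|S_x|\le C\lambda^4r^{\delta-1}\prod_{i\le q}(a_i+r)$. By (\ref{John}) and
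Markov's inequality, $\mathsf P(y\notin S_x)\le C/\lambda$. The probability
that $y\in S_x$ and $1/G_t(x,y)>\lambda|S_x|$ is at most $1/\lambda$. Finally,
$\prod_{i\le q}(a_i+r)\le v_t+Cr(a_1+r)^m$ and $a_1+r\prec\sqrt t$. This gives
(\ref{count}).

Now we compare two scales, $t$ and $\tau=Kt$ with $K\ge2$. We use a convex
potential supplied by optimal transport. This idea comes from Serre's
determinant inequality for divergence-free tensors \cite{Serre}, and is
related to Krylov's estimate for diffusions \cite{Kry}. Choose $x$ uniformly,
go from $x$ to $y$ by $G_\tau$, and go from $y$ to $z$ by $G_t$. The resolvent
identity gives
\begin{equation}
G_\tau G_t-G_\tau=\frac{G_\tau-G_t}{K-1},\qquad G_\tau G_t\le2G_\tau ,
\label{res}
\end{equation}
the inequality being entrywise. Thus the law of $(x,z)$ is at most twice that
of a $G_\tau$ step. By symmetry, $(z,y)$ has exactly the law of a $G_t$ step.

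Fix $x$, write $b=b_t$, and use the axes of $M_\tau(x)$ as coordinate axes.
With $a_i$ now denoting the eigenvalues of $M_\tau(x)$, put
\begin{gather*}
\zeta=1+|b(x)|+K\,\mathsf E_x|b(y)|,\\
\hat a_i=a_i+\zeta,\qquad \hat v=\hat a_1\cdots\hat a_q .
\end{gather*}
Let $\Pi$ be a coordinate subspace of dimension $q$, and let $\Omega$ be the
rectangle $\{p\in\Pi:|p_i|\le1/\hat a_i\}$. Its $q$-volume is at least
$1/\hat v$, and $|p|\le\sqrt3/\zeta$ on it. The basic theorem on transport
with quadratic cost \cite{Vil} states that two probability measures of compact
support are the marginals of a random pair $(y,p)$ for which, almost surely,
$p$ is a subgradient at $y$ of one convex function $\phi$. We apply it to
$G_\tau(x,\cdot)$ and the uniform measure on $\Omega$. Then
\[
\Delta(y,p;z')=\phi(z')-\phi(y)-p\cdot(z'-y)\ge0
\]
for all $z'$. Replacing $\phi$ by the supremum of its supporting affine
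functions with slopes in $\Omega$ preserves this property, and ensures that
$|\phi(z')-\phi(z'')|\le\sum_i|z_i'-z_i''|/\hat a_i$. Given $y$, the point $z$
is drawn independently of $p$.

The mean of $\Delta(y,p;z)$ over the step to $z$ is
\[
\bar\Delta(y,p)=(G_t\phi)(y)-\phi(y)-p\cdot b(y).
\]
By (\ref{John}) we have $(G_\tau\phi)(x)\le\phi(x)+3\sqrt3$, and by convexity
$(G_t\phi)(x)\ge\phi(x+b(x))\ge\phi(x)-\sqrt3$. Hence (\ref{res}) and the
definition of $\zeta$ give
\begin{equation}
\mathsf E_x\bar\Delta(y,p)\le\frac{4\sqrt3}{K-1}+\frac{\sqrt3}{K}
\le\frac CK .  \label{breg}
\end{equation}
Attach to $z$ a slope $p'$, drawn independently from the conditional law of
the slope at the point $z$. By (\ref{res}), the law of $(z,p')$ is at most
twice that of $(y,p)$. For $g=p'-p$ we have the identity
\[
\Delta(y,p;z')=\Delta(y,p;z)+\Delta(z,p';z')+g\cdot(z'-z).
\]
Its left side is nonnegative, so the negative part of $g\cdot(z'-z)$ is at
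most $\Delta(y,p;z)+\Delta(z,p';z')$. Averaging over $z'$ with the weight
$G_t(z,z')$, we find
\[
\|g\|_{z,t}\le2\Delta(y,p;z)+2\bar\Delta(z,p')+|g|\,|b(z)| .
\]
The first two terms have means at most $C/K$ by (\ref{breg}). So does the
third, because $|g|\le2\sqrt3/\zeta$ and $\mathsf E_x|b(z)|\le2\zeta/K$.
Therefore
\begin{equation}
\mathsf P_x\big(|M_t(z)g|>\lambda/K\big)\le C/\lambda .  \label{slope}
\end{equation}

On the other hand, $p$ is uniform on $\Omega$ and cannot often fall into a
prescribed small set. Let $v_\Pi(z)^2$ be the principal minor of $M_t(z)^2$
which belongs to $\Pi$. For any fixed particle $z_0$ and any fixed
$p_0\in\Pi$, the volume of an ellipsoid in $\Pi$ gives
\begin{equation}
\mathsf P_x\big(|M_t(z_0)(p_0-p)|\le\lambda/K\big)
\le\frac{C\lambda^q\,\hat v}{K^q\,v_\Pi(z_0)} .  \label{vol}
\end{equation}
Consider the event that $|M_t(z)g|\le\lambda/K$ and
\begin{equation}
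G_t(y,z)\le\lambda^{-q-1}K^q\,v_\Pi(z)\,G_\tau(x,z)/\hat v .  \label{bad}
\end{equation}
The joint law of $(y,p,z,p')$ is the product of the law of $(y,p)$, the factor
$G_t(y,z)$, and the law of $p'$ given $z$. We bound the middle factor by
(\ref{bad}), integrate over $(y,p)$ by (\ref{vol}), and then integrate over
$p'$ and sum over $z$. Points with $v_\Pi(z)=0$ contribute nothing. The
probability of the event is thus at most
$C\lambda^{-1}\sum_zG_\tau(x,z)=C/\lambda$. In view of (\ref{slope}),
inequality (\ref{bad}) by itself has probability at most $C/\lambda$. The sum
of the principal minors $v_\Pi^2$ is the $q$th elementary symmetric function
of the eigenvalues of $M_t(z)^2$, so $v_t(z)\le\sum_\Pi v_\Pi(z)$. There are
at most three subspaces $\Pi$, and we conclude that
\begin{equation}
\frac{v_t(z)}{G_t(z,y)}\prec K^{-q}\frac{\hat v}{G_\tau(x,z)} .
\label{two}
\end{equation}

Next we remove the allowance $\zeta$ from $\hat v$. Since
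$\langle\zeta\rangle\le(K+2)\beta_t$ and $a_1\prec\sqrt{Kt}$, we have
\[
\hat v\le v_\tau(x)+C\zeta(a_1+\zeta)^m\prec v_\tau(x)+v_*,
\]
where $v_*=K^3\beta_tt^{m/2}$. On the event $v_\tau\ge v_*$ the second term
can be dropped. On the event $v_\tau<v_*$ we use (\ref{count}) at the scale
$\tau$ with $r=\beta_t$, which applies to $(x,z)$ by (\ref{res}). It gives
$1/G_\tau(x,z)\prec\beta_t^{\delta-1}v_*$. Hence
\begin{equation}
\frac{v_t(z)}{G_t(z,y)}\prec K^{-q}\frac{v_\tau(x)}{G_\tau(x,z)}
+K^6t^m\beta_t^{1+\delta}.  \label{rec0}
\end{equation}

This relation can be iterated. For a $G_t$ step $(x,y)$ and $0<\mu<1$, let
$Q(t,\mu)$ be the least number which the quantity
$t^{-(D+q)/2}v_t(x)/G_t(x,y)$ exceeds with probability at most $\mu$. Estimate
(\ref{count}) with $r=\sqrt t$ gives $Q(t,\mu)\le C\mu^{-C}$. From
(\ref{rec0}) and (\ref{res}) we get
\[
Q(t,\mu)\le C\mu^{-C}\big[K^{-\gamma}Q(Kt,\mu/4)
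+K^6\varepsilon_t^{1+\delta}\big],
\]
where $\gamma=(q-D)/2>0$. Put $t_1=t$, $t_{k+1}=2^{k^2}t_k$ and
$Q_k=Q(t_k,4^{-k})$. Then $Q_k\le2^{Ck}$ and
\[
Q_k\le2^{Ck-\gamma k^2}Q_{k+1}+2^{Ck+6k^2}\varepsilon_{t_k}^{1+\delta}.
\]
The product $\prod_{j<k}2^{Cj-\gamma j^2}$ is at most $C2^{-ck^3}$. So the
remainder vanishes on iteration, and
\begin{equation}
Q(t,1/4)\le C\eta_t^{1+\delta},\qquad
\eta_t^{1+\delta}\equiv\sum_{k\ge1}2^{-k}\varepsilon_{t_k}^{1+\delta}.
\label{eta}
\end{equation}
Jensen's inequality gives $\eta_t^2\le\sum_k2^{-k}\varepsilon_{t_k}^2$. The
ratios $t_k/t$ do not depend on $t$, and so (\ref{drift}) implies
\begin{equation}
\frac{\varepsilon_t}{2}\le\eta_t\le\sqrt2,\qquad
\int_1^\infty\eta_t^2\,\frac{dt}{t}\le\frac32 .  \label{eta2}
\end{equation}

It remains to return to the spectrum. Take $r=2\eta_t\sqrt t$, which lies
between $1$ and $3\sqrt t$. By (\ref{eta}) and (\ref{count}), with probability
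at least $1/2$ we have both
\[
\frac{v_t}{G_t}\le Ct^mr^{1+\delta},\qquad
\frac1{G_t}\le Cr^{\delta-1}(v_t+rt^{m/2}).
\]
We use the first inequality if $v_t\ge rt^{m/2}$ and the second otherwise. In
either case $G_t(x,y)\ge G_*=ct^{-m/2}r^{-\delta}$. The set $S$ of all pairs
with $G_t(x,y)\ge G_*$ has at most $n/G_*$ elements, and
$\sum_SG_t\ge n/2$. The interval $s<1/4$ in (\ref{G}) contributes less than
$n/4$ to this sum. Hence $\sum_Se^{-stL}(x,y)\ge n/4$ for some $s\ge1/4$, and
the Cauchy--Schwarz inequality gives
\[
\mathrm{Tr}\,e^{-tL/2}\ge\mathrm{Tr}\,e^{-2stL}\ge nG_*/16 .
\]
For $t=2/\omega^2$ this says that
$N(\omega)\ge c\,\omega^{D-3}\eta_t^{-\delta}$. Together with (\ref{eta2}) it
proves the sum rule (\ref{sum}).

We now construct the media (\ref{conv}). From here on the constants depend on
$D$ and $F$, and we normalize $F(1)=1$. The main task is to make the number of
soft modes small enough. We do this with a Cantor set of parallel wires, tied
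together at each scale by a thin transverse rung of the same structure.

Let $\Gamma_0=\{0\}$. Put
$\Gamma_k=\Gamma_{k-1}\cup(\Gamma_{k-1}+2^{k-1})$ if
$\lfloor k\delta\rfloor>\lfloor(k-1)\delta\rfloor$, and
$\Gamma_k=\Gamma_{k-1}$ otherwise. This set has
$w_k=2^{\lfloor k\delta\rfloor}$ elements. To fix the widths of the rungs, put
\[
u_h=\max\big\{2^{-h/2},\,[2^{-hD}/F(2^{-h})]^{1/\delta}\big\}.
\]
By (\ref{test}), $\sum_hu_h^2<\infty$. In particular $u_h\le1$ for
$h\ge h_0$, and then $k(h)=\lceil h+\log_2u_h\rceil$ lies between $h/2$ and
$h$. Fix $0<\theta<\min(\delta,1-\delta)$, and for $k\ge1$ choose an index
$0\le i(k)<k$ such that
\begin{equation}
s_k\equiv\frac{w_{i(k)}}{w_k}\asymp
\sum_{h\ge h_0}2^{-\theta|k-k(h)|}u_h^2 .  \label{s}
\end{equation}
This is possible because the right side lies between $c2^{-\theta k}$ and $C$,
while $w_i/w_k$ runs through all powers of two from $1/w_k$ to at least $1/2$.
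It follows from (\ref{s}) that
\begin{equation}
\sum_ks_k<\infty,\quad \frac{s_k}{s_l}\le C2^{\theta|k-l|},\quad
s_{k(h)}\ge cu_h^2 .  \label{s2}
\end{equation}

We define subsets $H_k$ of the square $\{0,\dots,2^k-1\}^2$ by induction,
$H_0$ being one site. The set $H_k$ is the union of two families. The first
consists of the translates of $H_{k-1}$ by the vectors $(a,b)$ with
$a\in\{0,2^{k-1}\}$ and $b\in\{0,2^{k-1}\}\cap\Gamma_k$. The second, the
\emph{rung}, is a column of $2^{k-i}$ copies of the transposed set $H_i$,
$i=i(k)$, along the left side of the square. Thus $H_k$ contains the $w_k$
horizontal \emph{wires} $\{0,\dots,2^k-1\}\times\Gamma_k$, and its rung
contains $w_i$ vertical wires which cross them. The planar sample is $H_J$,
with $R=2^J$ and a unit spring between each pair of adjacent sites. A
\emph{tile} of level $k$ is a copy of $H_k$ or of its transpose which appears
in the recursive decomposition of $H_J$. Coinciding copies are counted once.
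A tile of level $k$ sits in a dyadic square of side $2^k$, so a site belongs
to at most two tiles of each level.

Let us check the mass law, with $D'=1+\delta$ in place of $D$. The number
$|H_k|/(2^kw_k)$ is at least one, and by induction it is at most
$\prod_{l\le k}(1+s_l)$. Hence $|H_k|\asymp2^{kD'}$, and there are at most
$C2^{(J-j)D'}$ tiles of level $j$. For any site, descend from $H_J$ through
tiles containing it, and stop at the first tile of level $l\le k$. Either
$l=k$, or this tile belongs to the rung of a tile of some level $j>k$ and
adjoins its left or lower side. Consequently the number of dyadic squares of
side $2^k$ which meet $H_J$ is at most
\begin{equation}
C\sum_{j\ge k}2^{(J-j)D'}2^{j-k}\le C2^{(J-k)D'} .  \label{box}
\end{equation}
Moreover, $H_k$ contains the whole row of copies of $H_l$ along its lower
side, for every $l<k$. So the part of $H_J$ in any one of these squares lies
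in a translate of the union of $H_k$ and its transpose. This gives
$n_x(r)\le Cr^{D'}$ for all $x$. The bound
$\langle n_x(r)\rangle\ge cr^{D'}$ for $1\le r\le R$ follows from (\ref{box})
and the Cauchy--Schwarz inequality.

We turn to the modes. For a tile $B$ of level $k$, let $\bar f_B$ be the mean
of $f$ over its wires, and let $U_B$ be the part of $U(f)$ due to its springs.
With $\rho_k=2^k/(s_kw_k)$ for $k\ge1$ and $\rho_0=0$, we claim that
\begin{equation}
|f_x-\bar f_B|^2\le C\rho_kU_B,\qquad x\in B.  \label{tile}
\end{equation}
Indeed, in a bundle of $w$ parallel wires of length $\ell$ and energy $U$, the
means of $f$ over two cross-sections differ by at most $(\ell U/w)^{1/2}$. The
wires of $B$ split into bundles whose cross-sections are translates of
$\Gamma_{i(k)}$, and the wires of the rung form one more such bundle. The mean
of $f$ over the sites where the rung bundle crosses another bundle is an
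average of cross-section means of either one. Therefore all cross-section
means of all these bundles lie in an interval of length
$3(\rho_kU_B)^{1/2}$. This interval contains $\bar f_B$, and it contains
$\bar f_{B'}$ for every tile $B'$ of the two families which make up $B$. By
(\ref{s2}), $\rho_l\le C2^{-(1-\delta-\theta)(k-l)}\rho_k$ for $l\le k$.
Summing the differences along a descent from $B$ to $x$, we obtain
(\ref{tile}). In particular the sample is connected.

Now fix $h_0\le h\le J$, and put $\ell=2^h$ and $k=k(h)$. Call a rung
\emph{short} if it belongs to a tile $B$ of level $j$ with $k<j\le h$. Such a
rung has at most $C2^js_jw_j$ sites, so (\ref{tile}) gives
\[
\sum_{\rm rung}f_x^2\le C4^jU_B+Cs_j\sum_{x\in B}f_x^2 .
\]
All short rungs together therefore contribute at most
$C\ell^2U(f)+C\|f\|^2\sum_{j>k}s_j$ to $\|f\|^2=\sum_xf_x^2$. The last term is
less than $\|f\|^2/2$ once $h$ exceeds a constant $h_1$.

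For a site outside the short rungs, we again stop the descent at the first
tile of level $l\le k$. Either the descent has entered no rung, or the last
rung entered has length greater than $\ell$. In both cases this tile belongs
to a straight row of tiles of level $l$, joined along their wires, whose
length is a multiple of $\ell$. Cut these rows into \emph{segments} of length
$\ell$. Each segment lies in a dyadic rectangle with sides $\ell$ and $2^k$,
and runs along its lower or left side. Segments of the same direction in the
same rectangle are nested, and we keep only the largest. A site then belongs
to at most two segments. Each segment meets $\ell/2^k$ dyadic squares of side
$2^k$, so by (\ref{box}) the number of segments is at most
\begin{equation}
C|H_J|\,\ell^{-1}2^{-k\delta}\le C|H_J|\,2^{-hD'}u_h^{-\delta}.
\label{codim}
\end{equation}
Impose on $f$ the condition that its mean over the wires of each segment
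vanishes. Then $\bar f_B^2\le\ell U_{\rm seg}/w_l$ for every tile $B$ of the
segment, and (\ref{tile}) yields
\[
\sum_{\rm seg}f_x^2\le C(2^lw_l\rho_l+\ell^2)U_{\rm seg}
\le C\ell^2U_{\rm seg}.
\]
Here we used $2^lw_l\rho_l\le C4^k/s_k\le C\ell^2$, which follows from
(\ref{s2}) and the choice of $k(h)$. Adding the segments and the short rungs,
we get
\begin{equation}
\|f\|^2\le C4^hU(f),\qquad h_1\le h\le J,  \label{gap}
\end{equation}
on a subspace whose codimension is at most (\ref{codim}).

By the min--max principle, the planar sample has
$I(c2^{-h})\le C2^{-hD'}u_h^{-\delta}$. For $m=1$ this is at most
$CF(2^{-h})$. For $m=2$ we stack $2^J$ copies of $H_J$ and join adjacent
copies site by site with unit springs. The exponent in the mass law increases
by one. The squared frequencies are sums of those of $H_J$ and of a chain, so
the bound on $I$ gains a factor $C2^{-h}$ and is again at most $CF(2^{-h})$.
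In both cases we have a $D$-dimensional subset of the cubic lattice, with $n_0$
sites and equal springs, for which (\ref{gap}) holds in codimension at most
$Cn_0F(2^{-h})$.

To make the bound two-sided, we attach to each site $x$ one more particle,
displaced by $(\frac12,\frac12,\frac12)$, with a spring
$\kappa_x\in\{4^{-h}:0\le h\le J\}$. We choose these springs so that exactly
$\lceil n_0F(2^{-h})\rceil$ of them satisfy $\kappa_x\le4^{-h}$. Displacements
of these particles alone show that $I(2^{-h})\ge F(2^{-h})/2$. If instead we
require each of them to move with its site, (\ref{gap}) extends to the
enlarged sample, since the other new springs are stiffer than $4^{-h}$. The
codimension is still at most $Cn_0F(2^{-h})$, because
$n_0F(2^{-h})\ge cn_02^{-hD}\ge c$. As $F$ is monotone and
$F(2\omega)\le CF(\omega)$, we get $I\asymp F$ on $[1/R,1]$. The same property
of $F$, and the inequalities
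\[
e^{-1}I(\omega)\le\Theta(\omega)\le
I(\omega)+\sum_{j\ge0}e^{-4^j}I(2^{j+1}\omega),
\]
give $\Theta\asymp F$. Weakening all springs by a constant factor ensures
(\ref{force}) and preserves these relations. This proves (\ref{conv}).

The criterion is easy to apply. Substitution in (\ref{test}) shows that the
factor
\[
N(\omega)\asymp\omega^{D-3}\ln^{\sigma}(e/\omega)
\]
is possible if and only if $\sigma>\delta/2$. The law (\ref{law}) is therefore
excluded, although it holds for ordinary lattices of dimension $1$, $2$ and
$3$. The restriction applies to finite samples as well: by (\ref{sum}), the
inequality $N(\omega)\le\lambda\omega^{D-3}$ can hold over at most
$C\lambda^{2/\delta}$ octaves of frequency below $\omega=1$. A pure power
$N\asymp\omega^{-\alpha}$ is possible if and only if
\[
3-D<\alpha\le3 ,
\]
the upper limit expressing only that $\Theta\le1$. The relation $\alpha=3-D$
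of Ref.~\cite{Kir} would tie the $1/f$ law $\alpha=1$ to the single value
$D=2$. We see that this law occurs for every $2<D<3$ and for no $1<D<2$.

The heat capacity $c_V$ per degree of freedom is restricted in the same way. A
mode contributes
$(\omega_s/2T)^2/\sinh^2(\omega_s/2T)\ge e^{-\omega_s^2/12T^2}$, and a free
translation contributes $1/2$. Hence $c_V(T)\ge\Theta(T)/2$, and
\[
\int_0^1\left[\frac{T^{D}}{c_V(T)}\right]^{2/\delta}\frac{dT}{T}\le C ,
\]
which rules out the Debye law $c_V\asymp T^D$ as $T\to0$. These restrictions
extend to vector displacements whenever the dynamical matrix is nonnegative
and is bounded above by three copies of an $L$ obeying (\ref{force}), because
lowering the frequencies increases $\Theta$. This covers central and
bond-bending forces of finite range and bounded strength. The converse has
been proved only for scalar forces, and anharmonic effects are not included in
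either statement.

To summarize, the fractal dimension does not fix the spectrum of thermal
fluctuations of a harmonic medium, but it does fix the set of possible
spectra. For non-integer $D$, and within the regularity class stated above,
this set is described completely by the convergence of one integral. Its edge
is the law $\omega^{D-3}$, and the least possible departure from that law is
governed by the fractional part of the dimension.

\begin{thebibliography}{99}

\bibitem{Kir} A. A. Kirillov, \emph{On properties of elementary excitations
in fractal media}, arXiv preprint (December 2002).

\bibitem{AO} S. Alexander and R. Orbach, J. Phys. (Paris) Lett. \textbf{43},
L625 (1982).

\bibitem{RT} R. Rammal and G. Toulouse, J. Phys. (Paris) Lett. \textbf{44},
L13 (1983).

\bibitem{Lee} J. R. Lee, \emph{Relations between scaling exponents in
unimodular random graphs}, arXiv:2007.06548.

\bibitem{Bar} M. T. Barlow, Rev. Mat. Iberoamericana \textbf{20}, 1 (2004).

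\bibitem{Laa} T. J. Laakso, Geom. Funct. Anal. \textbf{10}, 111 (2000).

\bibitem{Mur} M. Murugan, \emph{Diffusions and random walks with prescribed
sub-Gaussian heat kernel estimates}, arXiv:2410.15611.

\bibitem{Che} J. Cheeger, Geom. Funct. Anal. \textbf{9}, 428 (1999).

\bibitem{DMR} G. De Philippis, A. Marchese, and F. Rindler, \emph{On a
conjecture of Cheeger}, in \emph{Measure Theory in Non-Smooth Spaces}
(De Gruyter, 2017).

\bibitem{Azz} J. Azzam, \emph{Poincar\'e inequalities and uniform
rectifiability}, arXiv:1908.06420.

\bibitem{Kaj} N. Kajino, Bull. London Math. Soc. \textbf{55}, 508 (2023).

\bibitem{Chen} A. Chen, \emph{Walk dimension and vanishing curve modulus in
metric measure spaces}, arXiv:2606.27869.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys.
\textbf{104}, 1 (1986).

\bibitem{John} F. John, in \emph{Studies and Essays Presented to R. Courant}
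(Interscience, New York, 1948), p. 187.

\bibitem{Serre} D. Serre, Ann. Inst. H. Poincar\'e C \textbf{35}, 1209 (2018).

\bibitem{Kry} N. V. Krylov, \emph{Controlled Diffusion Processes} (Springer,
New York, 1980), Chap. 2.

\bibitem{Vil} C. Villani, \emph{Topics in Optimal Transportation} (American
Mathematical Society, Providence, 2003), Chap. 2 (existence of an optimal
plan, and the Knott--Smith criterion, Theorem 2.12).

\end{thebibliography}

\end{document}
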